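\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{notnn}{Notation}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\link}{Link}
\DeclareMathOperator{\Sf}{sf}
\DeclareMathOperator{\Wr}{Wr}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\cip}[2]{\langle #1, #2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
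\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hm}{\mathcal{H}_{\mathrm{mod}}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{Spectral flow of Dirac operators with an arbitrary magnetic knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirac operator on $\S^3$ with an Aharonov--Bohm solenoid along
a knot, and its spectral flow as the flux goes from $0$ to $2\pi$. Sok and
Solovej proved that, among curves of zero writhe, passing to an $(N,M)$-cable
multiplies this number by $N$, and they conjectured that it is always zero. We
give a short proof of the conjecture, and hence of the cabling formula. The
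operator has two distinguished self-adjoint realizations. Charge conjugation
shows that their spectral flows are opposite, and excision against an
invertible model operator shows that they are equal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Portmann, Sok and Solovej \cite{PSS1,PSS2,PSS3} constructed Dirac operators on
$\S^3$ whose magnetic field is concentrated on a link. Each component is a
curved Aharonov--Bohm solenoid, and the spectrum is $2\pi$-periodic in its flux.
For a single knot $\gamma$, raising the flux through one period thus gives a
loop of operators. Its \emph{spectral flow} $\Sf(\gamma)$ is the net number of
eigenvalues that pass upwards through $0$. By \cite{PSS2} it is defined when
the writhe $\Wr(\gamma)$ is not an odd integer, and for an unknot it equals
$\lfloor\frac12(1-\Wr(\gamma))\rfloor$. Evaluating it on curves of zero writhe
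gives an invariant $\Sf(\overline\gamma)$ of the isotopy class $\overline\gamma$.

The main theorem of Sok and Solovej \cite{SS} says that the invariant of an
$(N,M)$-cable is $N$ times that of its base. They deduced that it vanishes on
iterated torus knots, and conjectured that it vanishes on all knots. In this
paper we prove the conjecture directly. The cabling formula follows, since both
of its sides are zero.

\medskip
\paragraph{\textbf{Overview}}
The spectral flow goes back to Atiyah, Patodi and Singer \cite{APS}. We use
Phillips' description by spectral projections \cite{Ph}, in the setting of Wahl
\cite{Wa}, which asks for norm continuity only near the spectral level $0$. This
is also the setting of \cite{PSS2,SS}. It is needed because eigenfunctions can
concentrate on the knot as the flux tends to $2\pi$.

The only earlier proof of the cabling formula that we know is that of
\cite{SS}, where the cable is shrunk onto its base. It involves auxiliary
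magnetic knots, an expansion of the Biot--Savart field near the curve, the
planar operator with $N$ merging solenoids, an analysis of the concentrating
eigenfunctions, and a count of critical fluxes. It also relies on the
deformation formula of \cite{PSS2} and on the case of the circle \cite{PSS1}.
None of this is needed here. The knot stays fixed, and we compare two boundary
conditions on it.

Our tools have the following origins. The two boundary conditions and their
behavior under charge conjugation are in \cite[Theorem~7 and
Proposition~8]{PSS1}. Comparison with a straight solenoid, the splitting of its
energy into a longitudinal and a transverse part, and the study of continuity
through weakly convergent sequences are methods of \cite{PSS1,PSS2,SS}. The
parallel frame \cite{Bi} is used in \cite{SS} too, and the spectral gap of our
model reflects the limiting eigenvalues computed in \cite{PSS2}. The excision
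step is the cut-and-paste argument of relative index theory \cite{GL}, carried
out with a unitary matrix of cut-off functions as in Bunke \cite{Bu}; see also
\cite{Fr}. What we add is the observation that excision and charge conjugation
together determine the spectral flow. All the properties of the singular
operators that enter the proof are established below.

\begin{notnn}
We view $\R^3$ as $\S^3$ minus a pole, with conformal factor
$\Omega(\bx)=2/(1+|\bx|^2)$. Square integrable spinors on $\S^3$ then form the
space $L^2_\Omega:=L^2(\R^3,\Omega^3\d\bx)^2$, and the free Dirac operator of
$\S^3$ reads $\Omega^{-2}\sigma\cdot(-i\nabla)\Omega$, where
$\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices
\cite[Section~4]{ES}. A knot is a smooth embedding
$\gamma:\T_\ell=\R/\ell\Z\to\R^3$ parametrized by arclength, with tangent
$\bT=\dot\gamma$. We write $\rho$ for the Euclidean distance to $\gamma$ and
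$B_\eps[\gamma]$ for the tube $\{\rho<\eps\}$. On a thin tube, $\bT$ is
extended by its value at the nearest point of $\gamma$.
\end{notnn}

\subsection{Definition of the Dirac operators}\label{sec:def}
For $\alpha\in\R$, consider on $\R^3\setminus\gamma$ the differential expression
\begin{equation}\label{eq:D}
 \cD_\alpha:=\Omega^{-2}\sigma\cdot(-i\nabla+2\pi\alpha\bA_\gamma)\,\Omega,
 \qquad
 \bA_\gamma(\bx):=\frac1{4\pi}\int_\gamma\d\br\times\frac{\bx-\br}{|\bx-\br|^3}.
\end{equation}
Let $\cD_\alpha^{(\min)}$ be its closure in $L^2_\Omega$ from the test spinors
$C_0^\infty(\R^3\setminus\gamma)^2$. The adjoint $\cD_\alpha^{(\max)}$ acts by
\eqref{eq:D}, in the sense of distributions on $\R^3\setminus\gamma$, on all
$\psi\in L^2_\Omega$ for which the result is in $L^2_\Omega$.

For small $\eps>0$, let $\chi=\chi(\rho)\in[0,1]$ be smooth, equal to $1$ for
$\rho\le\eps/2$, and compactly supported in $\{\rho<\eps\}$. Put
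$P_\pm:=\frac12(1\pm\sigma\cdot\bT)$. We define $\cD_\alpha^{(\pm)}$ as the
restriction of $\cD_\alpha^{(\max)}$ to
\begin{equation}\label{eq:domD}
 \dom\cD_\alpha^{(\pm)}:=\big\{\psi\in\dom\cD_\alpha^{(\max)}:\
 P_\mp\chi\psi\in\dom\cD_\alpha^{(\min)}\big\}.
\end{equation}
By elliptic regularity the choice of $\eps$ and $\chi$ is immaterial. The
operator studied in \cite{SS} is $\cD_\alpha^{(-)}$, and
\[
 \Sf(\gamma):=\Sf\big((\cD_\alpha^{(-)})_{0\le\alpha\le1}\big).
\]
The right-hand side is recalled in Section~\ref{sec:top}. It depends only on the
eigenvalues, so we are free to change the gauge.

\subsection{Writhe, linking number and cable knots}
By Gauss' formula, the circulation of $\bA_\gamma$ along a closed curve
$\gamma'$ disjoint from $\gamma$ is the integer $\link(\gamma,\gamma')$. The
writhe is the real number
\[
 \Wr(\gamma):=\frac1{4\pi}\int_\gamma\int_\gamma
 \Big\langle\d\br_1\times\d\br_2,\frac{\br_1-\br_2}{|\br_1-\br_2|^3}\Big\rangle .
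\]
The C\u{a}lug\u{a}reanu--White--Fuller formula \cite{Ca,Wh,Fu} states that, for
a smooth unit normal field $\bN$ along $\gamma$ and small $\delta>0$,
\begin{equation}\label{eq:CWF}
 \link(\gamma,\gamma+\delta\bN)
 =\Wr(\gamma)+\frac1{2\pi}\int_0^\ell\cip{\dot\bN}{\bT\times\bN}\,\d s .
\end{equation}
Each isotopy class $\overline\gamma$ contains a curve of zero writhe
\cite[Appendix~A]{PSS2}, and $\Sf(\overline\gamma)$ is by definition the
spectral flow of such a curve. An $(N,M)$-cable of $\gamma_0$ is a knot isotopic
to a simple closed curve on $\partial B_\eps[\gamma_0]$ which runs $N$ times
along $\gamma_0$ and has linking number $M$ with it.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $\gamma$ be any knot with $\Wr(\gamma)=0$. Then $\Sf(\gamma)$ is well
defined and equal to $0$.
\end{theorem}

Thus $\Sf(\overline\gamma)=0$ for every isotopy class, as conjectured in
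\cite{SS}. In particular we recover the main theorem of that paper.

\begin{corollary}[Sok--Solovej]
Let $N,M\ge2$ be coprime, let $\gamma_0$ be a knot in $\S^3$, and let $\gamma_1$
be an $(N,M)$-cable of $\gamma_0$. Then
$\Sf(\overline{\gamma_1})=N\Sf(\overline{\gamma_0})$.
\end{corollary}

\begin{rem}
By the deformation formula \cite[Theorem~21]{PSS2}, the difference
$\Sf(\gamma)-\lfloor\frac12(1-\Wr(\gamma))\rfloor$ depends only on
$\overline\gamma$. So Theorem~\ref{thm:main} gives
$\Sf(\gamma)=\lfloor\frac12(1-\Wr(\gamma))\rfloor$ for every knot whose writhe
is not an odd integer. This remark is not used below.
\end{rem}

\subsection{Organization of the paper}
In Section~\ref{sec:proof} we define the model operator, state three lemmas and
deduce Theorem~\ref{thm:main} from them. The first lemma is geometric and is
proved in Section~\ref{sec:frame}. Section~\ref{sec:model} treats the model by
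Fourier series. The other two lemmas are proved in Section~\ref{sec:aux}.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Strategy}
From now on $\Wr(\gamma)=0$. We set
\[
 \Sf^\pm:=\Sf\big((\cD_\alpha^{(\pm)})_{0\le\alpha\le1}\big)
\]
and show that $\Sf^+=-\Sf^-$ and $\Sf^+=\Sf^-$. The first identity comes from a
symmetry. For the second we use an operator on $\T_\ell\times\R^2$ which is
\emph{equal} to $\cD_\alpha$ near the knot and is invertible for every flux. It
is read off from the following normal form.

\begin{lemma}\label{lem:frame}
On some tube $B_{\eps_0}[\gamma]$ there are coordinates $s\in\T_\ell$ and
$w=\rho(\cos\theta,\sin\theta)\in\R^2$, with Euclidean volume element
$h\,\d s\,\d w$, where $h=1-\kappa(s)\cdot w\ge\frac12$ and
$\kappa:\T_\ell\to\R^2$ is smooth, such that the following holds.
\begin{enumerate}
\item There are smooth functions $g:\R^3\setminus\gamma\to\R$, with bounded
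support, and $v:\R^3\setminus\gamma\to\S^1$, equal to $e^{i\theta}$ on the
tube, such that
\[
 \bA:=2\pi\bA_\gamma-\nabla g=-i\,\overline v\,\nabla v .
\]
\item There is a smooth map $G:\R\to\mathrm{SU}(2)$ with $G(s+\ell)=-G(s)$ and
$G^*(\sigma\cdot\bT)G=\sigma_3$ such that, for $0<\rho<\eps_0$,
\begin{equation}\label{eq:normal}
 h^{1/2}G^*\,\sigma\cdot(-i\nabla+\alpha\bA)\,Gh^{-1/2}
 =\sigma_1\Pi_1+\sigma_2\Pi_2+\sigma_3\,h^{-1/2}p\,h^{-1/2}.
\end{equation}
Here $p:=-i\partial_s$, $\Pi_j:=-i\partial_j+\alpha(\partial_j\theta)$ and
$\partial_j:=\partial/\partial w_j$.
\end{enumerate}
\end{lemma}

\subsubsection{Change of gauge}
Conjugation by $e^{i\alpha g}$ replaces $2\pi\bA_\gamma$ by $\bA$ in
\eqref{eq:D}. This unitary preserves the test spinors and commutes with
$P_\pm\chi$. It therefore respects the definitions of Section~\ref{sec:def},
whatever the behavior of $g$ near $\gamma$. Henceforth $\cD_\alpha$ is taken in
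the gauge $\bA$.

\subsubsection{The model}
Let $\eps<\eps_0/2$. On $\T_\ell\times\R^2$ define the smooth positive functions
\[
 a:=1+\chi(\rho/2)\,(h^{-1/2}-1),\qquad b:=1+\chi(\rho/2)\,(\Omega^{-1/2}-1).
\]
They equal $h^{-1/2}$ and $\Omega^{-1/2}$ for $\rho\le\eps$, and $1$ for
$\rho\ge2\eps$. Let $\Hm$ be the space of functions $f:\R\times\R^2\to\C^2$ with
$f(s+\ell,w)=-f(s,w)$ which are square integrable over one period. Its test
spinors are the smooth elements whose support is compact in
$\T_\ell\times(\R^2\setminus\{0\})$. We set
\[
 \cM_\alpha:=b\,\big(\sigma_1\Pi_1+\sigma_2\Pi_2+\sigma_3\,apa\big)\,b,
\]
and define $\cM_\alpha^{(\min)}$ and $\cM_\alpha^{(\max)}$ as before. On $\Hm$
we put $P_\pm:=\frac12(1\pm\sigma_3)$ and
\begin{equation}\label{eq:domM}
 \dom\cM_\alpha^{(\pm)}:=\big\{f\in\dom\cM_\alpha^{(\max)}:\
 P_\mp f\in\dom\cM_\alpha^{(\min)}\big\}.
\end{equation}

We identify the spinors of $L^2_\Omega$ and of $\Hm$ over the tube
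$\{\rho<\eps\}$ through the unitary map
$\psi\mapsto\Omega^{3/2}h^{1/2}G^*\psi$, and call $\{\rho=0\}$ ``the knot'' in
both spaces. The two meanings of $P_\pm$ then agree. By \eqref{eq:normal}, the
expressions $\cD_\alpha$ and $\cM_\alpha$ coincide on the tube.

\subsubsection{Symmetries}
The charge conjugation $\rC\psi:=i\sigma_2\overline\psi$ is antiunitary and
anticommutes with each $\sigma_j$. Hence it changes $\alpha$ into $-\alpha$ and
exchanges $P_+$ and $P_-$. Conjugation by $v$ shifts $\alpha$ by $1$ and fixes
$P_\pm$. Both maps preserve the test spinors, so
\begin{equation}\label{eq:sym}
 \rC\,\cD_\alpha^{(\pm)}\rC^{-1}=\cD_{-\alpha}^{(\mp)},\qquad
 \overline v\,\cD_\alpha^{(\pm)}v=\cD_{\alpha+1}^{(\pm)}.
\end{equation}
The same identities hold for $\cM_\alpha^{(\pm)}$, with $e^{i\theta}$ in place
of $v$.

\subsection{Topology and auxiliary lemmas}\label{sec:top}

\subsubsection{Bump continuity and spectral flow}
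Let $(T_x)$ be a family of self-adjoint operators indexed by a compact metric
space. We call it \emph{bump continuous} if $(T_x\pm i)^{-1}$ is strongly
continuous and, for some $c>0$, each $T_x$ has discrete spectrum in $(-c,c)$ and
$\phi(T_x)$ is norm continuous for every continuous $\phi$ with compact support
in $(-c,c)$. This is continuity in Wahl's space of self-adjoint Fredholm
operators. It is unaffected by conjugation with a strongly continuous family of
unitaries, such as $e^{i\alpha g}$ \cite[Section~1]{Wa}.

Given a bump continuous path $(T_t)_{0\le t\le1}$, choose $0=t_0<\dots<t_m=1$
and levels $0<\mu_j<c$ such that $\pm\mu_j$ are not in the spectrum of $T_t$ for
$t\in[t_{j-1},t_j]$. The spectral flow is
\[
 \Sf\big((T_t)_t\big):=\sum_{j=1}^m\Big(\rank\mathbf 1_{[0,\mu_j]}(T_{t_j})
 -\rank\mathbf 1_{[0,\mu_j]}(T_{t_{j-1}})\Big).
\]
It is independent of these choices and has the following properties
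\cite[Section~2]{Wa}.
\begin{enumerate}
\item[(S1)] It depends only on the eigenvalues near $0$, with their
multiplicities, and it changes sign when the path is reversed.
\item[(S2)] For a bump continuous family on $[0,1]^2$, the spectral flows along
the four sides of the oriented boundary add up to $0$.
\end{enumerate}
Property (S1) is visible in the formula. For (S2), one cuts the square into
small squares on each of which a single level $\mu$ can be used.

\subsubsection{Auxiliary lemmas for Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:operators}
If $\eps$ is small enough, there is $c>0$ such that the following holds for all
$\alpha\in\R$ and both signs.
\begin{enumerate}
\item The operators $\cD_\alpha^{(\pm)}$ and $\cM_\alpha^{(\pm)}$ are
self-adjoint.
\item If $\psi\in\dom\cD_\alpha^{(\max)}$ and $f\in\dom\cM_\alpha^{(\max)}$
agree near the knot, then $\psi\in\dom\cD_\alpha^{(\pm)}$ if and only if
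$f\in\dom\cM_\alpha^{(\pm)}$.
\item The operator $\cM_\alpha^{(\pm)}$ has no spectrum in $(-c,c)$.
\end{enumerate}
\end{lemma}

We fix such an $\eps$. Over the tube, an element of $L^2_\Omega\oplus\Hm$ is a
pair of spinors, that is, a function with values in $\C^2\otimes\C^2$.

\begin{lemma}\label{lem:cont}
Let $W$ act on $L^2_\Omega\oplus\Hm$ as multiplication by a bounded Hermitian
$4\times4$ matrix function with compact support in $\{0<\rho<\eps\}$. Then
\begin{equation}\label{eq:homotopy}
 \cT_{\alpha,t}:=\big(\cD_\alpha^{(+)}\oplus\cM_\alpha^{(-)}\big)+tW,
 \qquad(\alpha,t)\in[0,1]^2,
\end{equation}
is a bump continuous family.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Excision}
Put $\beta:=\frac\pi2\chi$. Let $R$ be the unitary on $L^2_\Omega\oplus\Hm$
which is the identity outside the tube and, over the tube, rotates the two
summands into each other:
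\[
 R:=e^{\beta E}=\begin{pmatrix}\cos\beta&-\sin\beta\\ \sin\beta&\cos\beta\end{pmatrix},
 \qquad E:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Since $\cD_\alpha$ and $\cM_\alpha$ coincide on the tube, the Leibniz rule gives
the identity of differential expressions
\[
 R\,(\cD_\alpha\oplus\cM_\alpha)\,R^{-1}=(\cD_\alpha\oplus\cM_\alpha)+W,\qquad
 W:=b^2(\sigma_1\partial_1\beta+\sigma_2\partial_2\beta)\otimes iE .
\]
This $W$ does not depend on $\alpha$ and satisfies the hypothesis of
Lemma~\ref{lem:cont}. As $W$ is bounded, $R$ maps the sum of the two maximal
domains onto itself. Near the knot we have $R(\psi,f)=(-f,\psi)$, so by
Lemma~\ref{lem:operators}(2) the map $R$ exchanges the boundary conditions of
the two summands. For the family \eqref{eq:homotopy} this means
\[
 \cT_{\alpha,0}=\cD_\alpha^{(+)}\oplus\cM_\alpha^{(-)},\qquad
 \cT_{\alpha,1}=R\,\big(\cD_\alpha^{(-)}\oplus\cM_\alpha^{(+)}\big)\,R^{-1}.
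\]
In particular both paths $(\cD_\alpha^{(\pm)})_\alpha$ are bump continuous by
Lemma~\ref{lem:cont}, so $\Sf^\pm$ are well defined. The model has no spectrum
near $0$. By (S1), the sides $t=0$ and $t=1$ of the square therefore have
spectral flows $\Sf^+$ and $\Sf^-$.

The unitary $v\oplus e^{i\theta}$ is scalar over the tube, so it commutes with
$W$. By \eqref{eq:sym} it makes $\cT_{0,t}$ and $\cT_{1,t}$ unitarily equivalent
for every $t$. The sides $\alpha=0$ and $\alpha=1$ thus cancel in (S2), and
\[
 \Sf^+=\Sf^- .
\]

\subsubsection{Charge conjugation}
By \eqref{eq:sym}, the operators $\cD_\alpha^{(-)}$ and $\cD_{1-\alpha}^{(+)}$
are antiunitarily equivalent, so they have the same eigenvalues with the same
multiplicities. By (S1),
\[
 \Sf^+=-\Sf^- .
\]
We conclude that $\Sf(\gamma)=\Sf^-=0$. \qed

\section{Frame and gauge along the knot}\label{sec:frame}

We prove Lemma~\ref{lem:frame}. This is the only place where the hypothesis
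$\Wr(\gamma)=0$ is used.

\subsection{The parallel frame}
Let $S\subset\R^3$ be a Seifert surface, that is, a compact connected oriented
surface with boundary $\gamma$, and let $\bN$ be its unit normal. For small
$\delta>0$ the curve $\gamma+\delta\bN$ misses $S$, so it has linking number $0$
with $\gamma$. By \eqref{eq:CWF}, the function
$I(s):=\int_0^s\cip{\dot\bN}{\bT\times\bN}$ is $\ell$-periodic. Set
\[
 \be_1:=\cos(I)\,\bN-\sin(I)\,\bT\times\bN,\qquad\be_2:=\bT\times\be_1 .
\]
Then $\cip{\dot\be_1}{\be_2}=0$, so $\dot\be_j=-\kappa_j\bT$ with smooth periodic
$\kappa_1,\kappa_2$. Replacing $I$ by $tI$, $0\le t\le1$, deforms the frame
$(\bN,\bT\times\bN,\bT)$ into $(\be_1,\be_2,\bT)$ through periodic frames. In
particular
\begin{equation}\label{eq:zero}
 \link(\gamma,\gamma+\delta\be_1)=0 .
\end{equation}
We use the coordinates $\bx=\gamma(s)+w_1\be_1(s)+w_2\be_2(s)$. They satisfy
$\partial_s\bx=h\bT$ with $h=1-\kappa\cdot w$. Hence the volume element is
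$h\,\d s\,\d w$, and
\begin{equation}\label{eq:grad}
 \nabla=\be_1\partial_1+\be_2\partial_2+h^{-1}\bT\partial_s .
\end{equation}
Choose $\eps_0$ so that the coordinates are valid, with $h\ge\frac12$, on
$B_{2\eps_0}[\gamma]$.

\subsection{Gauge choice}
The circulations of $\bA_\gamma$ are integers. So, for a fixed base point
$\bx_0$, the function $u(\bx):=\exp\big(2\pi i\int_{\bx_0}^{\bx}\bA_\gamma\big)$
is well defined and smooth on $\R^3\setminus\gamma$, with
$-i\overline u\nabla u=2\pi\bA_\gamma$. The fundamental group of
$\{0<\rho<2\eps_0\}$ is generated by a meridian and by $\gamma+\delta\be_1$. Both
$u$ and $e^{i\theta}$ have degree $1$ on the first loop and, by \eqref{eq:zero},
degree $0$ on the second. Hence $ue^{-i\theta}=e^{ig_0}$ there, with $g_0$ smooth
and real. Let $g$ be the product of $g_0$ with a cut-off which equals $1$ on
$B_{\eps_0}[\gamma]$ and has compact support in $B_{2\eps_0}[\gamma]$. Then $g$
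and $v:=ue^{-ig}$ satisfy part (1).

\subsection{The spin frame}
The frame $(\be_1,\be_2,\bT)$ is a loop in $\mathrm{SO}(3)$. Let
$G:\R\to\mathrm{SU}(2)$ be a smooth lift of it, so that
\[
 G\sigma_1G^*=\sigma\cdot\be_1,\qquad G\sigma_2G^*=\sigma\cdot\be_2,\qquad
 G\sigma_3G^*=\sigma\cdot\bT .
\]
To obtain $G(s+\ell)=-G(s)$ we must show that the loop is not contractible. As
$S$ is connected and has a boundary, it carries a unit tangent field $\bX$. The
loop $(\bN,\bX\times\bN,\bX)|_\gamma$ extends to $S$. It is thus null-homologous,
and contractible because $\pi_1(\mathrm{SO}(3))=\Z/2\Z$ is abelian. By the
Poincar\'e--Hopf theorem, the number of turns that $\bT$ makes about $\bN$
relative to $\bX$ is the Euler characteristic $1-2\,\mathrm{genus}(S)$, which is
odd. So $(\bN,\bT\times\bN,\bT)$ is not contractible, and neither is the
homotopic loop $(\be_1,\be_2,\bT)$.

Let $\Gamma:=G^*\dot G$. Differentiating $G\sigma_jG^*=\sigma\cdot\be_j$ gives
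$[\Gamma,\sigma_j]=-\kappa_j\sigma_3$ for $j=1,2$. The only traceless solution is
$\Gamma=\frac12(\kappa_1\sigma_1+\kappa_2\sigma_2)\sigma_3$. Since
$\partial_jh=-\kappa_j$, formula \eqref{eq:grad} yields
\[
 G^*(\sigma\cdot\nabla)G
 =\sum_{j=1}^2\sigma_j\partial_j+\frac{\sigma_3}{h}(\partial_s+\Gamma)
 =\sum_{j=1}^2\sigma_j\Big(\partial_j+\frac{\partial_jh}{2h}\Big)
 +\frac{\sigma_3}{h}\,\partial_s .
\]
Conjugation by $h^{1/2}$ turns this into
$\sigma_1\partial_1+\sigma_2\partial_2+\sigma_3h^{-1/2}\partial_sh^{-1/2}$. On
the tube $\bA=\nabla\theta$, so
$G^*(\sigma\cdot\bA)G=\sigma_1\partial_1\theta+\sigma_2\partial_2\theta$. This
proves \eqref{eq:normal}. \qed

\section{The model operator}\label{sec:model}

Here and in the next section we use a standard fact: in dimension three, points
and smooth closed curves have zero capacity. That is, the smooth compactly
supported spinors which vanish near them are dense in $H^1$.

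\begin{proposition}\label{prop:model}
If $\eps$ is small enough, there is $c>0$ such that the following holds for all
$\alpha\in\R$. The operators $\cM_\alpha^{(\pm)}$ are self-adjoint extensions of
$\cM_\alpha^{(\min)}$, and they are equal to it if $\alpha\in\Z$. For
$f\in\dom\cM_\alpha^{(\pm)}$ we have
\begin{equation}\label{eq:gap}
 \norm{\cM_\alpha f}\ge c\norm f,\qquad
 \norm{\cM_\alpha f}\ge c\norm{\cM_\alpha P_\mp f},
\end{equation}
and for test spinors $f$ we have
\begin{equation}\label{eq:hardy}
 \norm{\cM_\alpha f}\ge c\,\dist(\alpha,\Z)\,\norm{f/\rho}.
\end{equation}
\end{proposition}

\begin{proof}
By charge conjugation it is enough to treat $\cM_\alpha^{(-)}$. Multiplication by
$b$ is bounded and boundedly invertible, preserves the test spinors and commutes
with $P_\pm$. So we may take $b=1$, at the price of changing $c$.

\smallskip
\noindent\emph{The straight solenoid.}
Let $Q$ be the closure in $L^2(\R^2)$ of $\Pi_1+i\Pi_2$ on
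$C_0^\infty(\R^2\setminus\{0\})$. Then
\[
 L_\perp:=\begin{pmatrix}0&Q^*\\Q&0\end{pmatrix}
\]
is a self-adjoint realization of $\sigma_1\Pi_1+\sigma_2\Pi_2$ which anticommutes
with $\sigma_3$. An element of $\Hm$ has a Fourier series $\sum_ke^{iks}f_k(w)$
with $k\in\frac\pi\ell(2\Z+1)$. Accordingly $L:=\bigoplus_k(L_\perp+k\sigma_3)$
is self-adjoint on $\Hm$, with $\dom L=\dom L_\perp\cap\dom p$ and
\begin{equation}\label{eq:energy}
 \norm{Lf}^2=\norm{L_\perp f}^2+\norm{pf}^2,\qquad
 \norm{pf}\ge\frac\pi\ell\,\norm f .
\end{equation}

\smallskip
\noindent\emph{The curvature term.}
Consider the symmetric operator
\[
 K:=\sigma_3(apa-p)=\sigma_3\big((a^2-1)p-ia(\partial_sa)\big).
\]
Both $a-1$ and $\partial_sa$ are uniformly $O(\eps)$. For $\eps$ small,
independently of $\alpha$, \eqref{eq:energy} gives
$\norm{Kf}\le\frac12\norm{Lf}$. By the Kato--Rellich theorem $L+K$ is
self-adjoint on $\dom L$, and
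\begin{equation}\label{eq:equiv}
 \tfrac12\norm{Lf}\le\norm{(L+K)f}\le\tfrac32\norm{Lf}.
\end{equation}
It agrees with $\cM_\alpha$ on test spinors, so
$\cM_\alpha^{(\min)}\subset L+K\subset\cM_\alpha^{(\max)}$.

\smallskip
\noindent\emph{The domain.}
We claim that $\dom L=\dom\cM_\alpha^{(-)}$. Let $f\in\dom L$. By
\eqref{eq:energy}, $P_+f\in\dom L$ and $\norm{LP_+f}\le\norm{Lf}$. Truncating the
Fourier series and using the definition of $Q$, we can approximate $P_+f$ by test
spinors in the graph norm of $L$. By \eqref{eq:equiv},
$P_+f\in\dom\cM_\alpha^{(\min)}$, and so $f\in\dom\cM_\alpha^{(-)}$.

Conversely, let $f\in\dom\cM_\alpha^{(-)}$. Then
$P_+f\in\dom\cM_\alpha^{(\min)}\subset\dom L$. The remainder $P_-f=(0,y)^T$ lies
in the maximal domain, and
\[
 \cM_\alpha\begin{pmatrix}0\\y\end{pmatrix}
 =\begin{pmatrix}(\Pi_1-i\Pi_2)y\\-apa\,y\end{pmatrix}.
\]
Hence $(\Pi_1-i\Pi_2)y$ and $py$, as distributions off the knot, are both square
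integrable. Testing against $e^{iks}\phi(w)$ with
$\phi\in C_0^\infty(\R^2\setminus\{0\})$, we find $y_k\in\dom Q^*$ and
$\sum_k(\norm{Q^*y_k}^2+k^2\norm{y_k}^2)<\infty$. So $P_-f\in\dom L$.

Thus $\cM_\alpha^{(-)}=L+K$, and \eqref{eq:gap} follows from \eqref{eq:energy},
\eqref{eq:equiv} and $\norm{LP_+f}\le\norm{Lf}$.

\smallskip
\noindent\emph{Integer flux.}
Conjugating by a power of $e^{i\theta}$, we may assume $\alpha=0$. The test
spinors are dense in the antiperiodic space $H^1$, so the free Dirac operator is
essentially self-adjoint on them. They are therefore a core for $L$, and by
\eqref{eq:equiv} also for $L+K$.

\smallskip
\noindent\emph{The Hardy inequality.}
Off the knot $\Pi_1$ and $\Pi_2$ commute. So, for a test spinor $f$,
\[
 \norm{L_\perp f}^2=\norm{\Pi_1f}^2+\norm{\Pi_2f}^2
 \ge\norm{\rho^{-1}(-i\partial_\theta+\alpha)f}^2
 \ge\dist(\alpha,\Z)^2\norm{f/\rho}^2 .
\]
The last step uses Fourier series in $\theta$, as in Laptev and Weidl \cite{LW}.
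Together with \eqref{eq:energy} and \eqref{eq:equiv} this gives \eqref{eq:hardy}.
\end{proof}

\section{Proof of the auxiliary lemmas}\label{sec:aux}

We take $\eps$ and $c$ from Proposition~\ref{prop:model}.

\subsection{Localization (Proof of Lemma~\ref{lem:operators})}
Three elementary facts hold for both $\cD_\alpha$ and $\cM_\alpha$.
\begin{enumerate}
\item[(L1)] Multiplication by $\chi$ preserves the minimal and the maximal
domain. A spinor with compact support in $\{\rho<\eps\}$ is in the minimal
(resp.\ maximal) domain of $\cD_\alpha$ if and only if it is in that of
$\cM_\alpha$.
\item[(L2)] An element of the maximal domain is $H^1$ near any compact subset of
$\S^3$, or of $\T_\ell\times\R^2$, which misses the knot. Its $H^1$-norm there is
controlled by its graph norm, uniformly for $\alpha\in[0,1]$.
\item[(L3)] An element of the maximal domain which vanishes near the knot is in
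the minimal domain.
\end{enumerate}
Indeed, the commutator with a smooth cut-off is bounded and independent of
$\alpha$, and the two expressions coincide on the tube. This gives (L1): for the
minimal domains, multiply the approximating test spinors by a cut-off supported
in the tube and equal to $1$ near the given support. Fact (L2) is interior
elliptic regularity. It also holds at the pole of $\S^3$, because a point has
zero capacity and the potential term $\Omega^{-1}\sigma\cdot\bA$ is bounded near
the pole. Fact (L3) follows from (L2) by approximation in $H^1$. For the model
one first multiplies by $\chi(\rho/n)$, whose commutator is $O(1/n)$.

Part (3) of the lemma, and part (1) for the model, are contained in
Proposition~\ref{prop:model}. By \eqref{eq:domD}, \eqref{eq:domM} and (L1),
\begin{equation}\label{eq:transfer}
 \dom\cD_\alpha^{(\pm)}=\big\{\psi\in\dom\cD_\alpha^{(\max)}:\
 \chi\psi\in\dom\cM_\alpha^{(\pm)}\big\}.
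\end{equation}
If $\psi$ and $f$ are as in part (2), then (L3) shows that $f-\chi\psi$ lies in
$\dom\cM_\alpha^{(\min)}\subset\dom\cM_\alpha^{(\pm)}$. So \eqref{eq:transfer}
proves part (2).

The self-adjointness of $\cD_\alpha^{(\pm)}$ is due to \cite{PSS1}, and it can
now be seen as follows. The form
$\omega(\psi,\psi'):=\cip{\cD_\alpha\psi}{\psi'}-\cip{\psi}{\cD_\alpha\psi'}$
descends to the quotient $\dom\cD_\alpha^{(\max)}/\dom\cD_\alpha^{(\min)}$.
Self-adjoint extensions correspond to the subspaces of this quotient which equal
their own $\omega$-orthogonal, and likewise for the model. By (L1) and (L3),
multiplication by $\chi$ induces an isomorphism between the two quotients which
preserves the forms. By \eqref{eq:transfer} it matches $\cD_\alpha^{(\pm)}$ with
the self-adjoint operator $\cM_\alpha^{(\pm)}$. \qed

\subsection{A criterion for bump continuity}

\begin{lemma}\label{lem:crit}
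Let $(T_x)$ be self-adjoint operators indexed by a compact metric space, and let
$c>0$. Assume that whenever $x_n\to x$, $\psi_n\in\dom T_{x_n}$,
$\psi_n\wto\psi$ and $T_{x_n}\psi_n\wto\xi$, we have
\begin{enumerate}
\item[(a)] $\psi\in\dom T_x$ and $T_x\psi=\xi$;
\item[(b)] if $\psi=0$, then $\norm{T_{x_n}\psi_n}\ge c\norm{\psi_n}-o(1)$.
\end{enumerate}
Then $(T_x)$ is bump continuous.
\end{lemma}

\begin{proof}
Let $x_n\to x$, fix a vector $y$, and put $\psi_n:=(T_{x_n}\pm i)^{-1}y$. By (a),
the only weak limit point of this bounded sequence is $\psi:=(T_x\pm i)^{-1}y$.
Moreover $\norm{\psi_n}^2=|\mathrm{Im}\cip{\psi_n}{y}|\to\norm\psi^2$. So the
resolvents converge strongly, and hence $\phi(T_{x_n})\to\phi(T_x)$ strongly for
every continuous $\phi$ with compact support.

By (b) with $x_n=x$ and Weyl's criterion, $T_x$ has no essential spectrum in
$(-c,c)$.

Now let $\phi$ be real and continuous, with $\supp\phi\subset[-\mu,\mu]$ and
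$\mu<c$. Write $F_n:=\phi(T_{x_n})$ and $F:=\phi(T_x)$, so that $F$ has finite
rank. Let $y_n\wto y$ and $\psi_n:=F_n(y_n-y)$. The $F_n$ are self-adjoint and
converge strongly, so $\psi_n\wto0$. The same argument with
$\lambda\phi(\lambda)$ in place of $\phi(\lambda)$ gives $T_{x_n}\psi_n\wto0$. By
(b),
\[
 \mu\norm{\psi_n}\ge\norm{T_{x_n}\psi_n}\ge c\norm{\psi_n}-o(1),
\]
so $\psi_n\to0$. It follows that
\[
 (F_n-F)y_n=\psi_n-F(y_n-y)+(F_n-F)y\longrightarrow0 .
\]
This holds along any subsequence, and every sequence of unit vectors has a weakly
convergent subsequence. Hence $\norm{F_n-F}\to0$.
\end{proof}

\subsection{Continuity of the homotopy (Proof of Lemma~\ref{lem:cont})}
We check the two conditions of Lemma~\ref{lem:crit} along a sequence
$(\alpha_n,t_n)\to(\alpha,t)$.

\subsubsection{Condition (a)}
This condition is stable under direct sums and under adding $tW$, so we may treat
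$\cM^{(\pm)}$ and $\cD^{(\pm)}$ separately.

Let $f_n\in\dom\cM_{\alpha_n}^{(\pm)}$, $f_n\wto f$ and
$\cM_{\alpha_n}f_n\wto\xi$. Pairing with test spinors shows that
$f\in\dom\cM_\alpha^{(\max)}$ and $\cM_\alpha f=\xi$. If $\alpha\in\Z$ we are
done, since the minimal operator is then self-adjoint and equals the maximal one.

Let $\alpha\notin\Z$. By \eqref{eq:domM} there are test spinors $f_n'$ within
distance $1/n$ of $P_\mp f_n$ in the graph norm of $\cM_{\alpha_n}$. Then
$f_n'\wto P_\mp f$. The sequence $\cM_{\alpha_n}f_n'$ is bounded by
\eqref{eq:gap}, and so $f_n'/\rho$ is bounded by \eqref{eq:hardy}. Since
\[
 |(\cM_\alpha-\cM_{\alpha_n})f_n'|=|\alpha-\alpha_n|\,b^2\,|f_n'|/\rho
\]
pointwise, $\cM_\alpha f_n'$ is bounded too. The graph of $\cM_\alpha^{(\min)}$
is weakly closed, so $P_\mp f\in\dom\cM_\alpha^{(\min)}$. That is,
$f\in\dom\cM_\alpha^{(\pm)}$.

For a sequence $\psi_n\in\dom\cD_{\alpha_n}^{(\pm)}$ as in Lemma~\ref{lem:crit},
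pairing with test spinors again gives $\psi\in\dom\cD_\alpha^{(\max)}$ and
$\cD_\alpha\psi=\xi$. The case just treated, applied to $f_n=\chi\psi_n$, gives
$\chi\psi\in\dom\cM_\alpha^{(\pm)}$. By \eqref{eq:transfer},
$\psi\in\dom\cD_\alpha^{(\pm)}$.

\subsubsection{Condition (b)}
Let $\Psi_n=(\psi_n,f_n)\in\dom\cT_{\alpha_n,t_n}$ tend weakly to $0$, with
$\cT_{\alpha_n,t_n}\Psi_n$ bounded. By (L2) and Rellich's theorem, $\psi_n$ and
$f_n$ tend to $0$ in $L^2$ on every compact set which misses the knot. Hence
$W\Psi_n$, $(1-\chi)\psi_n$ and $[\cD_{\alpha_n},\chi]\psi_n$ tend to $0$ in
norm. Using \eqref{eq:transfer} and \eqref{eq:gap} we obtain
\[
 \norm{\cD_{\alpha_n}\psi_n}\ge\norm{\chi\cD_{\alpha_n}\psi_n}
 \ge\norm{\cM_{\alpha_n}(\chi\psi_n)}-o(1)\ge c\norm{\psi_n}-o(1).
\]
We also have $\norm{\cM_{\alpha_n}f_n}\ge c\norm{f_n}$. Therefore
$\norm{\cT_{\alpha_n,t_n}\Psi_n}\ge c\norm{\Psi_n}-o(1)$, as required. \qed

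\end{document}
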